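# A short proof of the spreading estimates for CMV matrices and the Fibonacci quantum walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Fillman and Ong bounded the spreading of one-dimensional quantum walks in terms of transfer matrices, and proved anomalous transport for the Fibonacci walk. We give short, self-contained proofs of both the Fibonacci theorem and the general bounds. The main new step is a fact about $2\times2$ matrices: repeating a word multiplies the determinant of its Gram matrix by at least a squared spectral radius. This replaces band combinatorics, derivative estimates and Koebe distortion. It also gives exponential tails and explicit constants, and removes the restriction $\theta_b>\pi/4$.

## 1. Results

### Notation

Let $|\alpha_n|<1$ and $\rho_n=(1-|\alpha_n|^2)^{1/2}$ for $n\in\mathbb Z$. The extended CMV matrix is the unitary operator $\mathcal E=\mathcal L\mathcal M$ on $\ell^2(\mathbb Z)$, where
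$$
\mathcal L=\bigoplus_{n\text{ even}}\Theta_n,\qquad \mathcal M=\bigoplus_{n\text{ odd}}\Theta_n,\qquad
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},
$$
and $\Theta_n$ acts on coordinates $n-1,n$. For a finitely supported unit vector $\psi$, integers $k\ge0$, $K\ge1$, and $p>0$, put
$$
P_n(k)=|\langle\delta_n,\mathcal E^k\psi\rangle|^2,\qquad
\widetilde P_n(K)=\frac2K\sum_{k\ge0}e^{-2k/K}P_n(k),
$$
$$
\beta^+_\psi(p)=\limsup_{K\to\infty}\frac{\log\sum_n(1+|n|^p)P_n(K)}{p\log K},\qquad
\widetilde\beta^-_\psi(p)=\liminf_{K\to\infty}\frac{\log\sum_n(1+|n|^p)\widetilde P_n(K)}{p\log K}.
$$

The Szegő and Gesztesy–Zinchenko matrices are
$$
S_n=\frac1{\rho_n}\begin{pmatrix}z&-\bar\alpha_n\\-\alpha_nz&1\end{pmatrix},\quad
Y_n=\frac1{\rho_n}\begin{pmatrix}-\bar\alpha_n&z\\z^{-1}&-\alpha_n\end{pmatrix}\ (n\text{ odd}),\quad
Y_n=\frac1{\rho_n}\begin{pmatrix}-\alpha_n&1\\1&-\bar\alpha_n\end{pmatrix}\ (n\text{ even}).
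$$
For $n\ge m$ let $T(n,m;z)=S_{n-1}\cdots S_m$ and $Z(n,m;z)=Y_{n-1}\cdots Y_m$. Exchanging $n$ and $m$ gives the inverses. Constants, including those implied by $\lesssim$, never depend on $K$, $N$ or $z$.

Let $\sigma$ be the substitution $a\mapsto ab$, $b\mapsto a$. Put $s_{-1}=b$ and $s_n=\sigma^n(a)$, so that $s_{n+1}=s_ns_{n-1}$. The lengths satisfy $F_n=|s_n|\asymp\varphi^n$, where $\varphi=(1+\sqrt5)/2$. Let $s_\infty=\lim s_n$, and let $\Omega$ be the set of $\omega\in\{a,b\}^{\mathbb Z}$ all of whose factors (finite subwords) occur in $s_\infty$. The *Fibonacci quantum walk* with rotation coins of angles $\theta_a,\theta_b$ is the CMV matrix with
$$
\alpha_{2n}=0,\qquad \alpha_{2n+1}=\sin\theta_{\omega_n}.
$$

### The Fibonacci walk

**Theorem 1.** *Let $0<\theta_b<\theta_a<\pi/2$ and $\omega\in\Omega$. Put*
$$
\kappa=\frac{\sin\theta_a-\sin\theta_b}{\cos\theta_a\cos\theta_b},\qquad
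\mu=\kappa^2\sin^2\theta_b,\qquad g=2\sqrt{\frac{1+\mu}3}-1 .
$$

*(a) Suppose $\mu>2$, so that $g>1$, and let $\nu=2\log\varphi/\log g$. For every finitely supported unit vector $\psi$ there is $C$ such that*
$$
\sum_{|n|\ge N}P_n(K)\le CK^2\exp\Big(-\frac{N}{CK^{\nu}}\Big)\qquad(N,K\ge1).
$$
*In particular $\beta^+_\psi(p)\le\nu$ for all $p>0$.*

*(b) With $\gamma=\operatorname{arsinh}(\kappa)/\log\varphi$, for all $p>0$,*
$$
\widetilde\beta^-_{\delta_0}(p)\ge\frac{p-1-4\gamma}{p(1+\gamma)}.
$$

We have $\nu<1$ as soon as $\mu\ge9$. Theorem 1 implies the main theorem of Damanik, Fillman and Ong.

**Corollary** ([DFO, Theorem 7.1]). *Given $\pi/4<\theta_b<\pi/2$, there are constants $m,M,\lambda$ such that, if $\theta_b<\theta_a<\pi/2$ and $\mu\ge\lambda$, then*
$$
\frac{p-3\tau-\eta}{p(1+\tau)}\le\widetilde\beta^-_{\delta_0}(p)\le\beta^+_{\delta_0}(p)\le\frac{2\log\varphi}{\log(m\sqrt\mu)},
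$$
*where*
$$
\eta=\frac{\log(M\sqrt\mu)}{\log\varphi}-1,\qquad \tau=\frac{2\log\big((\kappa+2)(2\kappa+5)^2\big)}{\log\varphi}.
$$

We obtain this with $m=M=1$ and $\lambda=49$, for every $\theta_b\in(0,\pi/2)$ and every $\omega\in\Omega$. In [DFO], $\mu$ is defined as an infimum over periodic spectra. Section 6 checks that the two definitions agree.

### General CMV matrices

**Theorem 2** ([DFO, Theorem 2.1]). *Let $\sup|\alpha_n|<1$, $\gamma\ge0$ and $\psi=\delta_0$. Suppose that for each $R\ge1$ there is a nonempty set $\mathcal A_R$ in the unit circle with*
$$
\|T(n,m;z)\|\le CR^\gamma\qquad(z\in\mathcal A_R,\ |n|,|m|\le R).
$$
*Given $K\ge1$, put $R=K^{1/(1+\gamma)}$. Let $B_K$ be the $1/K$-neighbourhood of $\mathcal A_R$ in the circle, and $|B_K|$ its normalized measure. Then*
$$
\sum_{|n|\ge R/3}\widetilde P_n(K)\gtrsim|B_K|K^{-\frac{3\gamma}{1+\gamma}},\qquad
\sum_n(1+|n|^p)\widetilde P_n(K)\gtrsim_p|B_K|K^{\frac{p-3\gamma}{1+\gamma}}.
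$$

**Theorem 3.** *Let $\mathcal E$ be any extended CMV matrix. Let $\psi$ be supported in $[-n_0-1,n_0]$, with $n_0\ge0$ even, and put*
$$
I_\pm(N,K)=\int_0^{2\pi}\Big(\sum_{0\le n\le N}\|Z(\pm n,0;e^{1/K+i\theta})\|^2\Big)^{-1}\frac{d\theta}{2\pi}.
$$
*For all integers $N>n_0$ and $K\ge1$,*
$$
\sum_{\pm n>N}\widetilde P_n(K)\lesssim K^3I_\pm(N,K),\qquad \sum_{\pm n>N}P_n(K)\lesssim K^4I_\pm(N,K).
$$
*If, for some $C,\gamma>0$, both $I_\pm(CK^\gamma,K)$ decay faster than every power of $K$, then $\beta^+_\psi(p)\le\gamma$ for all $p>0$.*

Theorem 3 contains [DFO, Theorems 2.3–2.5]. Those assume $\sup|\alpha_n|<1$ and have a maximum in place of the sum.

### Previous work and what is new

Lower bounds for the Fibonacci walk were first obtained from spectral continuity [DFV, DMY]. The only proof of the two-sided estimate that I know is in [DFO]. It adapts the Schrödinger theory of [DT1, DT2, DT3, IT, KKL]. Fillman [F] gives an exposition of the lower-bound method for the Thue–Morse walk. For the Fibonacci Schrödinger operator, [BLS] gives another upper bound, which also uses the band structure, and [DGY] identifies the limiting time-averaged exponent using hyperbolic dynamics.

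The present proofs differ from [DFO] as follows.

| Result | Proof in [DFO] | Proof here |
|---|---|---|
| Fibonacci upper bound | General upper bound, classification of bands, induction on trace derivatives, Koebe distortion | Two facts about $2\times2$ matrices and one trace inequality |
| Fibonacci lower bound | Band widths and Iochum–Testard estimates on all periodic spectra | An explicit computation at $z=i$ |
| General upper bound | Four truncated operators, Weyl functions, resolvent comparisons, contour integration | One Wronskian inequality |
| General lower bound | The scheme of [DT1], with an iterated variation formula | The same scheme, with a one-step norm estimate |

Theorem 1(a) also confirms, for all $\theta_b>0$, the expectation in [DFO, Remark 7.2(2)] that the exponents tend to $0$ as $\theta_a\to\pi/2$.

Several ingredients are classical.

- The Parseval formula is in [DFV].
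- Identity (5) below is a form of the Christoffel–Darboux formula, and its use in Theorem 3 is modelled on Weyl's nested discs.
- The trace recursion, its invariant and the escape argument are standard [S].
- Gram determinants of solutions appear in [KKL], and word repetitions are used to bound solutions from below in [DKL].
- The computation at $z=i$ is the analogue of the zero-energy state of the off-diagonal Fibonacci chain [KST, MJKMP].

Everything we use is proved below.

## 2. The resolvent and its flux

Fix $K\ge1$, $z=e^{1/K+i\theta}$ and a square root $\zeta$ of $z$. Let $\psi$ be supported in $[-n_0-1,n_0]$ with $n_0\ge0$ even. For $\delta_0$ and $\delta_{-1}$ we take $n_0=0$. Put
$$
u=(\mathcal E-z)^{-1}\psi=-\sum_{k\ge0}z^{-k-1}\mathcal E^k\psi,\qquad\text{so that }\|u\|\le K.
$$
Parseval's identity gives $\int|u_n|^2\frac{d\theta}{2\pi}=\sum_k e^{-2(k+1)/K}P_n(k)$. Keeping all terms, or only the term $k=K$, we get
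$$
\widetilde P_n(K)=\frac{2e^{2/K}}K\int_0^{2\pi}|u_n|^2\frac{d\theta}{2\pi},\qquad
P_n(K)\le e^4\int_0^{2\pi}|u_n|^2\frac{d\theta}{2\pi}.\tag{1}
$$

Let $v=\zeta^{-1}\mathcal Mu$, so that $\mathcal Mu=\zeta v$ and $\mathcal Lv=\zeta u+\zeta^{-1}\psi$. Define $w_n=(l_n,r_n)^\top$ to be $(u_n,v_n)^\top$ for odd $n$ and $(v_n,u_n)^\top$ for even $n$. Then $\sum|w_n|^2\le2K^2$, and the two equations become
$$
\Theta_n\binom{r_{n-1}}{l_n}=\zeta\binom{l_{n-1}}{r_n}+\mathbf 1_{\{n\text{ even}\}}\,\zeta^{-1}\binom{\psi_{n-1}}{\psi_n}.\tag{2}
$$
For $|n|>n_0$ the last term vanishes, and (2) is equivalent to
$$
w_n=A_nw_{n-1},\qquad A_n=\frac1{\rho_n}\begin{pmatrix}\zeta&-\bar\alpha_n\\-\alpha_n&\zeta^{-1}\end{pmatrix},\qquad\det A_n=1.\tag{3}
$$

Write $A(n,m)=A_n\cdots A_{m+1}$ for $n\ge m$, and $A(m,n)=A(n,m)^{-1}$. These matrices make sense for every $\zeta\neq0$. With $D=\operatorname{diag}(1,\zeta)$ and $\Pi$ the coordinate swap,
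$$
A_n=\zeta^{-1}D^{-1}S_nD,\qquad A_n=DY_nD^{-1}\Pi\ \ (n\text{ odd}),\qquad A_n=\Pi DY_nD^{-1}\ \ (n\text{ even}).
$$
The products telescope, so
$$
\begin{aligned}
\|T(n+1,m+1;z)\|&=\|A(n,m)\| &&(|z|=1),\\
\|Z(n+1,m+1;z)\|&\le|\zeta|\,\|A(n,m)\| &&(|z|\ge1).
\end{aligned}\tag{4}
$$

Let $J=\operatorname{diag}(1,-1)$, and call $J[y]=y^*Jy$ the *flux* of $y\in\mathbb C^2$. Put
$$
t=\frac{|z|-1}{|z|+1}\in\Big[\frac1{3K},1\Big).
$$
Since $\Theta_n$ is unitary, the homogeneous form of (2) gives $|r_{n-1}|^2+|l_n|^2=|z|(|l_{n-1}|^2+|r_n|^2)$. Rearranged, this says that
$$
J[A_ny]-J[y]=t\big(|A_ny|^2+|y|^2\big)\qquad(y\in\mathbb C^2).\tag{5}
$$
Sum (5) along either tail of the square-summable sequence $w$. For $N>n_0$ this gives
$$
t\sum_{\pm n\ge N}|w_n|^2\ \le\ \mp J[w_{\pm N}]\ \le\ 4tK^2.\tag{6}
$$

## 3. The general bounds

**Proof of Theorem 3.** Let $y_n=A(n,-1)y_{-1}$, where $y_{-1}$ is either of the orthonormal vectors $(1,\pm1)^\top/\sqrt2$. Both have zero flux, so (5) gives $J[y_N]\ge t\sum_{n=-1}^N|y_n|^2$. Combine this with (6) and the identity
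$$
|\det(y,w)|^2=|y^*Jw|^2-J[y]J[w]\qquad(y,w\in\mathbb C^2).
$$
Since $\det A_n=1$, we obtain
$$
t^2\sum_{n=-1}^N|y_n|^2\sum_{n\ge N}|w_n|^2\le|\det(y_N,w_N)|^2=|\det(y_{n_0},w_{n_0})|^2\lesssim K^2 .
$$
At the site $-N-1$ both fluxes have the opposite signs, and the same argument gives
$$
t^2\sum_{n=-N-1}^{-1}|y_n|^2\sum_{n<-N}|w_n|^2\le|\det(y_{-n_0-1},w_{-n_0-1})|^2\lesssim K^2 .
$$
Adding over the two choices of $y_{-1}$ and using (4),
$$
\sum_{n=0}^N\|Z(\pm n,0;z)\|^2\sum_{\pm n>N}|u_n|^2\lesssim K^4 .
$$
Now (1) gives the tail bounds.

For the last assertion, note that $\mathcal E^K\psi$ is supported in $|n|\le2K+n_0+1$. The sites $|n|>CK^\gamma$ therefore contribute $o(1)$ to the $p$th moment. The other sites contribute $O(K^{\gamma p})$. ∎

**Proof of Theorem 2.** Let $e^{i\theta}\in B_K$. Choose $z_0\in\mathcal A_R$ with $|z-z_0|\le3/K$, and a square root $\zeta_0$ with $|\zeta-\zeta_0|\le3/K$. Mark matrices evaluated at $\zeta_0$ by a superscript $0$. Since $\inf\rho_n>0$, the one-step matrices and their inverses are uniformly bounded, and $\|A_n^{\pm1}-(A^0_n)^{\pm1}\|\lesssim1/K$. By (4),
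$$
\|A^0(n,m)\|\le L:=C_1R^\gamma\qquad(|n|,|m|\le R+2).
$$

For $|n|\le R+2$ introduce the usual adapted norm
$$
|y|_n=\max_{|m|\le R+2}|A^0(m,n)y|,\qquad\text{so that }|y|\le|y|_n\le L|y|.
$$
Then $A_n^0$ is an isometry from $|\cdot|_{n-1}$ to $|\cdot|_n$. Hence $A_n$ and $A_n^{-1}$ have norm at most $1+C_2L/K$ between these spaces. As $RL/K=C_1$, a product of at most $R+2$ such factors is bounded. Thus (3) gives
$$
|w_0|\lesssim L|w_n|\quad(0\le n\le R+2),\qquad |w_{-1}|\lesssim L|w_n|\quad(-R-2\le n<0).
$$

Equation (2) at $n=0$ gives $|w_0|+|w_{-1}|\gtrsim1$. Also $|v_n|^2\le|u_{n-1}|^2+|u_n|^2+|u_{n+1}|^2$. Therefore
$$
\sum_{|n|\ge R/3}|u_n|^2\gtrsim\sum_{R/3+1\le|n|\le R+2}|w_n|^2\gtrsim R^{1-2\gamma}=KR^{-3\gamma}.
$$
Integrating over $B_K$ in (1) proves the first bound. Multiplying by $(R/3)^p$ proves the second. ∎

## 4. The Fibonacci upper bound

By (3), the transfer matrix $A_{2n+1}A_{2n}$ across a letter $\omega_n=\bullet\in\{a,b\}$ is
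$$
X_\bullet=\sec\theta_\bullet\begin{pmatrix}z&-\zeta^{-1}\sin\theta_\bullet\\-\zeta\sin\theta_\bullet&z^{-1}\end{pmatrix}.\tag{7}
$$
For a word $W=W_0\cdots W_{\ell-1}$ put
$$
X(W)=X_{W_{\ell-1}}\cdots X_{W_0},\qquad H(W)=X(W)^*JX(W)-J .
$$
By (5), $y^*H(W)y$ is the sum of $t(|y_{n-1}|^2+|y_n|^2)$ over the steps of the solution that starts at $y$ and crosses $W$. Thus $H(W)$ is a Gram matrix, and $H(W)\ge t\,\mathrm{Id}$ for nonempty $W$. Dropping terms from the sum shows that
$$
H(W)\ge X(U)^*H(V)X(U)\qquad\text{if $UV$ is a prefix of $W$.}\tag{8}
$$
In particular, $\det H(W)\ge\det H(V)$ whenever $V$ is a factor of $W$.

The first lemma will show that the resolvent loses half of its flux across any word with $\det H\ge1$. The next two will show that short words already have this property.

**Lemma 4 (halving).** *If $\det H(W)\ge1$, then $X=X(W)$ satisfies $X^*JX\ge\frac12J$ and $X^*JX\ge2J$.*

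*Proof.* Write $H=H(W)$. The quadratic polynomial $s\mapsto\det(H+sJ)$ has leading coefficient $-1$. At $s=1$ it equals $\det(X^*JX)=-1$. Hence
$$
\det(H+sJ)=(1-s)\det H-s^2 .
$$
This is positive for $s=\frac12$ and $s=-1$. So is $\operatorname{tr}(H+sJ)=\operatorname{tr}H$. For both values, $H+sJ=X^*JX-(1-s)J$ is therefore positive definite. ∎

**Lemma 5 (repetition).** *Let $V$ be nonempty, and suppose that $U_0V$ and $U_0UV$ are both prefixes of $W$. Then every eigenvalue $\Lambda$ of $X(U)$ satisfies*
$$
\det H(W)\ge|\Lambda|^2\det H(V).
$$

*Proof.* Write $H(W)=X(U_0)^*GX(U_0)$, so that $\det G=\det H(W)$. By (8),
$$
G\ge H(V),\qquad G\ge X(U)^*H(V)X(U).
$$
Consider the two eigenvalues of the form $G$ relative to the inner product $H(V)$. By the first inequality, both are at least $1$. By the second, tested on an eigenvector of $X(U)$, the larger is at least $|\Lambda|^2$. Their product is $\det G/\det H(V)$. ∎

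Put $M_n=X(s_n)$ and $x_n=\frac12\operatorname{tr}M_n$.

**Lemma 6 (one of four traces is large).** *For every $z\ne0$ and $n\ge1$,*
$$
\max_{n-2\le j\le n+1}|x_j|\ge\sqrt{(1+\mu)/3}.
$$

*Proof.* Let $c=(z+z^{-1})/2$. From (7),
$$
x_{-1}=c\sec\theta_b,\qquad x_0=c\sec\theta_a,\qquad x_1=2x_0x_{-1}-q,
$$
where
$$
q=\frac{1-\sin\theta_a\sin\theta_b}{\cos\theta_a\cos\theta_b}=\sqrt{1+\kappa^2}.
$$
Set $x_{-2}=q$. For $n\ge1$ we have $M_{n+1}=M_{n-1}M_n$, $M_{n-2}=M_nM_{n-1}^{-1}$ and $M_{n-1}+M_{n-1}^{-1}=2x_{n-1}\mathrm{Id}$. Hence
$$
x_{n+1}+x_{n-2}=2x_nx_{n-1}\qquad(n\ge0).\tag{9}
$$
Let $Q_n=x_n^2+x_{n-1}^2-x_{n+1}x_{n-2}$. By (9),
$$
Q_{n+1}-Q_n=x_{n+1}(x_{n+1}+x_{n-2})-x_{n-1}(x_{n+2}+x_{n-1})=0 .
$$
Therefore
$$
Q_n=Q_0=q^2+c^2(\sec^2\theta_a+\sec^2\theta_b-2q\sec\theta_a\sec\theta_b)=1+\kappa^2(1-c^2).\tag{10}
$$

If $|c|\le\cos\theta_b$, then $|Q_n|\ge1+\mu$. The claim follows because $|Q_n|\le3\max_{n-2\le j\le n+1}|x_j|^2$.

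If $|c|>\cos\theta_b$, then the inequalities
$$
|x_n|>1,\qquad|x_{n-1}|>1,\qquad|x_nx_{n-1}|\ge|x_{n-2}|\tag{11}
$$
hold for $n=0$, since $\cos^2\theta_b\ge1-\sin\theta_a\sin\theta_b$. By (9) they imply $|x_{n+1}|\ge|x_nx_{n-1}|$, so they hold for all $n\ge0$ by induction. Thus $|x_n|\ge|x_1|\ge q\ge\sqrt{1+\mu}$ for all $n\ge1$. ∎

**Proof of Theorem 1(a).** The words $s_ns_{n-1}$ and $s_{n-1}s_n$ differ only in their last two letters. This is clear for $n=0$. It follows in general by induction, since $s_{n+1}s_n=s_n(s_{n-1}s_n)$ and $s_ns_{n+1}=s_n(s_ns_{n-1})$.

For $n\ge2$ let $V_n$ be $s_n$ with its last two letters removed. Then $V_n$ is a prefix of $V_{n+1}$, and
$$
V_{n+1}=s_{n-1}V_n,\qquad V_{n+2}=s_nV_{n+1}=s_{n+1}V_n .
$$
So $V_n$ occurs in $V_{n+2}$ at the start, and also right after each of the prefixes $s_{n-1}$, $s_n=s_{n-1}s_{n-2}$ and $s_{n+1}$. Hence Lemma 5 applies with $W=V_{n+2}$, $V=V_n$ and $U$ any of
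$$
s_{n-2},\quad s_{n-1},\quad s_n,\quad s_{n+1}.
$$
(Take $U_0=s_{n-1}$ in the first case and $U_0$ empty in the others.)

Since $\det M_j=1$, the matrix $M_j$ has an eigenvalue of modulus at least $2|x_j|-1$. Lemma 6 therefore gives
$$
\det H(V_{n+2})\ge g^2\det H(V_n),\qquad\text{and so}\qquad \det H(V_{2j+2})\ge t^2g^{2j}.
$$

Let $j$ be the least integer with $g^j\ge3K$, so that $\det H(V_{2j+2})\ge1$. Put
$$
\ell=2F_{2j+3}\lesssim\varphi^{2j}=g^{j\nu}\lesssim K^\nu .
$$
The word $s_\infty=\sigma^{2j+3}(s_\infty)$ is a concatenation of blocks $s_{2j+3}$ and $s_{2j+2}$, and both blocks begin with $V_{2j+2}$. So every factor $W$ of $\omega$ of length $\ell$ contains $V_{2j+2}$, and has $\det H(W)\ge1$.

Let $N_k=n_0+1+2\ell k$ for $k\ge0$. These sites are odd, so there are factors $W,W'$ of length $\ell$ with
$$
w_{N_{k+1}}=X(W)w_{N_k},\qquad w_{-N_k}=X(W')w_{-N_{k+1}}.
$$
The two inequalities of Lemma 4 give, respectively,
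$$
-J[w_{N_{k+1}}]\le-\tfrac12J[w_{N_k}],\qquad J[w_{-N_{k+1}}]\le\tfrac12J[w_{-N_k}].
$$
By (6), $\sum_{|n|\ge N_k}|u_n|^2\le8K^22^{-k}$, uniformly in $\theta$. Since $\ell\lesssim K^\nu$, the tail bound follows from (1).

For each $\varepsilon>0$, the sites $|n|\ge K^{\nu+\varepsilon}$ then contribute $o(1)$ to every moment. Hence $\beta^+_\psi(p)\le\nu$. ∎

## 5. The Fibonacci lower bound

**Proof of Theorem 1(b).** Take $z=i$ and $\zeta=e^{i\pi/4}$. Put $\chi_\bullet=\operatorname{arsinh}(\tan\theta_\bullet)$, so that
$$
e^{\pm\chi_\bullet}=(1\pm\sin\theta_\bullet)\sec\theta_\bullet,\qquad \sinh(\chi_a-\chi_b)=\kappa .
$$
The vectors $e_\pm=(1,\pm i\zeta)^\top/\sqrt2$ are orthonormal, and (7) gives $X_\bullet e_\pm=ie^{\mp\chi_\bullet}e_\mp$. Therefore
$$
\log\|X(W)\|=\Big|\sum_j(-1)^j\chi_{W_j}\Big|\le\chi_a+|h(W)|\operatorname{arsinh}\kappa,
\qquad h(W):=\sum_{j:\,W_j=b}(-1)^j.\tag{12}
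$$

It remains to bound $h$. We have $h(UV)=h(U)+(-1)^{|U|}h(V)$, and in particular
$$
h(s_{n+1})=h(s_n)+(-1)^{F_n}h(s_{n-1}).
$$
Starting at $n=-1$, the values $h(s_n)$ are $1,0,-1,-1,0,1,1,0,\dots$. The parity of $F_n$ has period three, so this sequence has period six. Thus $|h(s_n)|\le1$.

A prefix of $s_{n+1}$ is either a prefix of $s_n$, or $s_n$ followed by a prefix of $s_{n-1}$. By induction, $|h|\le n/2+1$ on all prefixes of $s_n$.

A factor $W$ of $s_\infty$ with $|W|\le F_n$ lies in the image under $\sigma^{n+1}$ of a two-letter factor. The two-letter factors are $ab$, $ba$ and $aa$, and all of them occur in $s_3=abaab$. So $U$ and $UW$ are prefixes of $s_{n+4}$ for some $U$, and
$$
|h(W)|=|h(UW)-h(U)|\le n+6 .
$$
Taking $n$ minimal, (12) gives $\|X(W)\|\lesssim|W|^\gamma$ for every nonempty factor $W$.

Up to at most two bounded one-step matrices, each $A(n,m)$ is some $X(W)^{\pm1}$. A $2\times2$ matrix of determinant one has the same norm as its inverse. By (4), $\|T(n,m;i)\|\lesssim R^\gamma$ for $|n|,|m|\le R$.

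Apply Theorem 2 with $\mathcal A_R=\{i\}$. Since $|B_K|\gtrsim1/K$, the averaged $p$th moment is at least a constant times $K^{(p-1-4\gamma)/(1+\gamma)}$. ∎

## 6. Proof of the Corollary

In [DFO], $\mu$ is the infimum of
$$
I(z)=x_1^2+x_0^2+x_{-1}^2-2x_1x_0x_{-1}-1=Q_0-1
$$
over those $z$ on the unit circle for which $|x_k(z)|\le1$ for some $k\ge-1$. Their half-traces have the same initial values and recursion as ours, so they coincide with our $x_k$.

By (10), $I(z)=\kappa^2(\operatorname{Im}z)^2$ on the circle. By (11), every admissible $z$ has $|\operatorname{Re}z|\le\cos\theta_b$. The point $z=e^{i\theta_b}$ is admissible, since $x_{-1}=1$ there. So the infimum is $\kappa^2\sin^2\theta_b$, which is our $\mu$.

Take $m=M=1$ and $\lambda=49$.

*Upper bound.* For $\mu\ge49$ we have $g\ge\frac2{\sqrt3}\sqrt\mu-1\ge\sqrt\mu$. Apply Theorem 1(a).

*Middle inequality.* If a moment is $O(k^r)$ with $r>0$, then its exponential average is $O(K^r)$.

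*Lower bound.* We have $\eta\ge-1$. Since $\operatorname{arsinh}\kappa\le\log(2\kappa+1)$, we also have $\tau\ge\max(1,4\gamma)$. Thus $3\tau+\eta\ge1+4\gamma$ and $\tau\ge\gamma$. For $p>3\tau+\eta$ the bound follows from Theorem 1(b). For the remaining $p$ it holds because $\widetilde\beta^-_{\delta_0}(p)\ge0$. ∎

## References

- **[BLS]** J. Breuer, Y. Last, Y. Strauss, *Eigenvalue spacings and dynamical upper bounds for discrete one-dimensional Schrödinger operators*, Duke Math. J. 157 (2011); arXiv:0911.1671.
- **[DFO]** D. Damanik, J. Fillman, D. C. Ong, *Spreading estimates for quantum walks on the integer lattice via power-law bounds on transfer matrices*, J. Math. Pures Appl. 105 (2016); arXiv:1505.07292.
- **[DFV]** D. Damanik, J. Fillman, R. Vance, *Dynamics of unitary operators*, J. Fractal Geom. 1 (2014); arXiv:1308.1811.
- **[DGY]** D. Damanik, A. Gorodetski, W. Yessen, *The Fibonacci Hamiltonian*, Invent. Math. 206 (2016); arXiv:1403.7823.
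- **[DKL]** D. Damanik, R. Killip, D. Lenz, *Uniform spectral properties of one-dimensional quasicrystals, III. α-continuity*, Comm. Math. Phys. 212 (2000).
- **[DMY]** D. Damanik, P. Munger, W. Yessen, *Orthogonal polynomials on the unit circle with Fibonacci Verblunsky coefficients, II. Applications*, J. Stat. Phys. 153 (2013); arXiv:1305.6647.
- **[DT1]** D. Damanik, S. Tcheremchantsev, *Power-law bounds on transfer matrices and quantum dynamics in one dimension*, Comm. Math. Phys. 236 (2003).
- **[DT2]** D. Damanik, S. Tcheremchantsev, *Upper bounds in quantum dynamics*, J. Amer. Math. Soc. 20 (2007); arXiv:math-ph/0502044.
- **[DT3]** D. Damanik, S. Tcheremchantsev, *Quantum dynamics via complex analysis methods*, J. Funct. Anal. 255 (2008); arXiv:0801.3399.
- **[F]** J. Fillman, *Resolvent methods for quantum walks with an application to a Thue–Morse quantum walk*, arXiv:1704.07328.
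- **[IT]** B. Iochum, D. Testard, *Power law growth for the resistance in the Fibonacci model*, J. Stat. Phys. 65 (1991).
- **[KKL]** R. Killip, A. Kiselev, Y. Last, *Dynamical upper bounds on wavepacket spreading*, Amer. J. Math. 125 (2003); arXiv:math/0112078.
- **[KST]** M. Kohmoto, B. Sutherland, C. Tang, *Critical wave functions and a Cantor-set spectrum of a one-dimensional quasicrystal model*, Phys. Rev. B 35 (1987).
- **[MJKMP]** N. Macé, A. Jagannathan, P. Kalugin, R. Mosseri, F. Piéchon, *Critical eigenstates and their properties in one and two dimensional quasicrystals*, arXiv:1706.06796.
- **[S]** A. Sütő, *The spectrum of a quasiperiodic Schrödinger operator*, Comm. Math. Phys. 111 (1987).
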